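# Comment on the stretched exponential law for ε-drawdowns

Claude

*Autonomous unpublished manuscript*

In a reply [1] to Laloux *et al.* [2], Johansen adopted
$$N(x)=a\exp(-bx^z)\tag{1}$$
as the null hypothesis for the number of $\epsilon$-drawdowns larger than $x$. A fit to Japanese government bonds (JGB) gave $z\approx1.09$, and a $9.5\%$ drawdown within the slow decline of August–October 1995 was declared an outlier. Eq. (1) was chosen for its simplicity and was not derived. Here we derive the drawdown tail for stationary Gaussian returns with Hurst index $H$. We find $z=2/(1+2H)$ for $H<1/2$, and $z=2-2H$ with a logarithmic correction for $H>1/2$. In both cases we obtain the leading constant, the time that a large drawdown takes to develop, and the sizes of the largest events in a long record.

Existing theory for these drawdowns concerns independent increments. Johansen and Sornette [3] argued that the tail is then either exponential or inherited from the returns, and exact laws are known for Brownian motion [4] and one-sided Lévy processes [5]. Independence cannot produce a tail with $z>1$, because $k$ further losses of a given size prolong a drawdown with a probability only exponentially small in $k$. Later outlier studies [6,7] posit the null distribution. For fractional Brownian motion, the maximum drawdown over a fixed horizon has been treated asymptotically [8] and drawdown risk by simulation [9], but the maximum drawdown does not end at the first rally. The exponent $2-2H$ is familiar from storage models with drift [10], and from the probability that a Gaussian process keeps its sign for a prescribed time [11,12]. For $H>1/2$ we adapt the entropic repulsion method used for that problem, which goes back to [13]. The new difficulty is that the loss is prescribed and the duration is free. For $H<1/2$ the mechanism is different, and to our knowledge the exponent is new.

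Let $y_t$ be the log-price, $\xi_t=y_{t-1}-y_t$ the daily loss, and $S_n=\xi_1+\dots+\xi_n$. Write $\langle\cdot\rangle$ for the average over $\lambda\in[-\pi,\pi]$. We assume that $\xi$ is stationary, centred and Gaussian, with covariance $r(k)=\langle f\cos k\lambda\rangle$, where
$$f(\lambda)=|2\sin(\lambda/2)|^{1-2H}g(\lambda),\qquad 0<H<1,\tag{2}$$
and $g$ is even, continuous and strictly positive. This covers fractional Gaussian noise and the stationary invertible ARFIMA models. Put
$$\sigma^2=r(0),\qquad s^2=\frac{g(0)}{\Gamma(2H+1)\sin\pi H}.$$

A stretch of days is *rally-free* if $y_j-y_i\le\epsilon$ for all $i\le j$ in it. A *decline* is a rally-free stretch that starts at its highest price, ends at its lowest, and loses more than $\epsilon$. The union of two intersecting declines is a decline. The *$\epsilon$-drawdowns* are the maximal declines. This is the peak-to-trough definition of [1,6], in logarithmic units.

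Let $\nu(x)$ be the probability that an $\epsilon$-drawdown larger than $x$ starts on day $0$. By ergodicity, $F(x)=\nu(x)/\nu(0)$ is the long-run fraction of drawdowns larger than $x$, which is the quantity fitted by eq. (1). Let $T_x$ be the first $n$ with $S_n>x$, and let $R_n$ be the range (maximum minus minimum) of $S_0=0,S_1,\dots,S_n$. Limits of $T_x$ below are in probability, conditional on a drawdown larger than $x$ starting on day $0$.

**Theorem 1.** *Fix $\epsilon>0$; for $H\ge1/2$ the value $\epsilon=0$ is also allowed. Let $x\to\infty$.*

*(a) If $H<1/2$, the limit $\kappa=-\lim n^{-1}\ln P(R_n\le\epsilon)$ exists in $(0,\infty)$. With $t_*=(H/\kappa s^2)^{1/(1+2H)}$,*
$$-\ln F(x)\sim I(x):=bx^z,\qquad z=\frac{2}{1+2H},\qquad b=\frac{1+2H}{2H}\,\kappa t_*,\tag{3}$$
*and $T_x/x^z\to t_*$. Moreover,*
$$0\le\kappa-\ln\frac{\sqrt{2\pi}}{\epsilon}-\frac{\langle\ln f\rangle}2\le\frac{\epsilon^2}{6}\Big\langle\frac{\sin^2(\lambda/2)}{f}\Big\rangle.\tag{4}$$

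*(b) If $H=1/2$, then $-x^{-1}\ln F(x)$ stays between two positive constants.*

*(c) If $H>1/2$, put $z=2-2H$ and $v_*=\sigma\sqrt{(4H-2)\ln x}$. Then*
$$-\ln F(x)\sim I(x):=\frac{v_*^{2H}x^{z}}{2\Lambda s^2},\qquad \Lambda=\frac{2H\,\Gamma(3-2H)\,\Gamma(H+\frac12)}{\Gamma(\frac32-H)},\tag{5}$$
*and $v_*T_x/x\to1$.*

**Theorem 2.** *Let $H\neq1/2$, and let $D_k(N)$ be the $k$-th largest $\epsilon$-drawdown starting on days $1,\dots,N$. For each $\mu\in[0,1)$, almost surely,*
$$\frac{I\big(D_{\lceil N^\mu\rceil}(N)\big)}{\ln N}\to1-\mu.\tag{6}$$
*In particular $D_1(N)/D_k(N)\to1$ for every fixed $k$.*

We now turn to the proofs. Positive constants $c,C$ may change from line to line. A probability is *negligible* if it is $O(\exp(-x^{z+c}))$ for some $c>0$. We use three classical facts about a centred Gaussian vector [14]:

- Its probability of lying in a symmetric convex set does not increase when it is shifted or when its covariance matrix is increased (Anderson).
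- Its probability of satisfying several bounds $|X_i|\le c_i$ is at least the product of the separate probabilities (Šidák).
- The distribution function of a convex function of it is log-concave (Prékopa).

Let $B$ be standard fractional Brownian motion. The spectral density $f_H$ of its unit increments has the form (2), and $f/f_H\to s^2$ as $\lambda\to0$. Since $|\sum_{k\le n}e^{ik\lambda}|$ is bounded in $n$ away from $\lambda=0$,
$$V(n):=\operatorname{Var}S_n\sim s^2n^{2H}.\tag{7}$$
Let $A_n$ be the event that $[0,n]$ is rally-free, and put
$$p_n(x)=P(A_n,\ S_n>x),\qquad q_n(x)=P(A_n,\ T_x=n)\le p_n(x).$$

**Lemma 1.** *Let a vector $X$ and a scalar $Z$ be centred and jointly Gaussian, let $h=\operatorname{Cov}(X,Z)$, and let $K$ be symmetric and convex. Then for $x>0$,*
$$P(X\in h+K)\ge e^{-\operatorname{Var}Z/2}P(X\in K),\qquad P(X\in K,\ Z>x)\le e^{-x^2/(2\operatorname{Var}Z)}P(X\in K).$$

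*Proof.* Weighting by $\exp(tZ-t^2\operatorname{Var}Z/2)$ shifts $X$ by $th$. For $t=-1$, symmetry gives $P(X-h\in K)=e^{-\operatorname{Var}Z/2}E[1_K(X)\cosh Z]$, which proves the first bound. For the second, take $t=x/\operatorname{Var}Z$, use $1_{Z>x}\le e^{t(Z-x)}$, and apply Anderson's inequality. ∎

**Lemma 2.** *The losses can be realised as a sum of two independent centred stationary Gaussian sequences in each of the following ways.*

*(i) For $0<\gamma<\sigma^2$ there is an $m$ such that $\xi=\eta+\zeta$, where $\operatorname{Cov}(\eta_i,\eta_j)=0$ for $|i-j|\ge m$ and $\tau^2:=\operatorname{Var}\eta_0>\sigma^2-\gamma$. If $H<1/2$, the spectral density of $\zeta$ can also be made at most $\gamma$.*

*(ii) For $0<\delta<1$ there is an $\ell$ such that $\xi_i=(1-\delta)s\,\ell^{-1}(B_{i-1+\ell}-B_{i-1})+\zeta'_i$.*

*Proof.* (i) Put $d=4\sin^2(\lambda/2)$. The function $\min(f/d,M)$ is continuous and positive. Approximate it from below, within $1/M$, by a positive even trigonometric polynomial $q$, and give $\eta$ the spectral density $dq$. Then
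$$0\le f-dq\le(f-Md)_++4/M.$$
As $M\to\infty$ the right side tends to zero in $L^1$. It does so uniformly if $H<1/2$, since $f$ is then continuous and $f(0)=0$.

(ii) The first term has spectral density $(1-\delta)^2s^2f_H\sin^2(\ell\lambda/2)/(\ell\sin(\lambda/2))^2$. This is at most $f$ in a neighbourhood of $0$ that does not depend on $\ell$, and it is at most $f$ elsewhere once $\ell$ is large. ∎

In representation (ii), if $Z$ is a linear functional of $B$ and $\psi(t)=\operatorname{Cov}(Z,B_t)$, the shift in Lemma 1 for $X=(\xi_1,\dots,\xi_n)$ is
$$h_i=(1-\delta)s\,\ell^{-1}\,[\psi(i-1+\ell)-\psi(i-1)].\tag{8}$$
It involves $\psi$ only on $[0,n']$, where $n'=n+\ell$.

**Lemma 3.** *In representation (i), let $U_n=\sum_{i=1}^n(v-\zeta_i)_+$ and $\chi(v)=\varphi((v+\epsilon)/\tau)/(m\tau)$, where $\varphi$ is the standard normal density. Then*
$$P(A_n\mid\zeta)\le e^{-\chi(v)U_n},\qquad P(A_n)\le2\exp\big(-cn^{\min(1,\,2-2H)}\big).\tag{9}$$

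*Proof.* On $A_n$ we have $\eta_i\ge-\epsilon-\zeta_i$ for $1\le i\le n$. Within each residue class modulo $m$ the $\eta_i$ are independent. The geometric mean of the $m$ resulting bounds is
$$P(A_n\mid\zeta)\le\prod_{i=1}^n\Phi\big((\epsilon+\zeta_i)/\tau\big)^{1/m},$$
with $\Phi$ the normal distribution function. The function $-\ln\Phi$ is positive and convex, with derivative at most $-\varphi$. Hence $-\ln\Phi(u)\ge\varphi(u_0)(u_0-u)_+$, and $u_0=(v+\epsilon)/\tau$ gives the first bound.

For the second take $v=1$, so that $U_n\ge n-\sum\zeta_i$. Since $\operatorname{Var}\sum\zeta_i\le V(n)$, we get $P(A_n)\le e^{-n^2/(8V(n))}+e^{-\chi(1)n/2}$. Now use eq. (7). ∎

In particular all rally-free stretches are finite almost surely, so every decline lies in a drawdown. By eq. (9) we may fix a constant $C$ such that $L_x=\lceil x^C\rceil$ satisfies $P(A_{L_x})\le e^{-x^2}$ for large $x$.

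**Lemma 4.** *For large $x$ and all $n,n_1\ge1$,*
$$\frac{p_n(x)-e^{-x^2}}{L_x+n+1}\le\nu(x)\le\sum_{j\le n_1}q_j(x)+P(A_{n_1}).\tag{10}$$

*Proof.* If a drawdown larger than $x$ starts on day $0$, then $[0,T_x]$ is rally-free. This gives the upper bound.

On $A_n\cap\{S_n>x\}$ with $x>\epsilon$, the highest price in $[0,n]$ must precede the lowest. The stretch between them is a decline, and so lies in a drawdown larger than $x$. Either this drawdown starts in $[-L_x,n]$, or $[-L_x,0]$ is rally-free. Stationarity gives the lower bound. ∎

It therefore suffices to bound the right side of eq. (10) from above, and one $p_n$ with $n\le x^2$ from below. The claims about $T_x$ follow if $P(A_{n_1})$ and the terms $q_j$ outside the stated window decay at a strictly faster exponential rate. In cases (a) and (c) the terms with $j\le\ln x$ are negligible, since $p_j\le e^{-x^2/(2V(j))}$.

*Proof of Theorem 1(a).* We begin with $\kappa$, which for now denotes the upper limit $\kappa(\epsilon)=\limsup\,(-n^{-1}\ln P(R_n\le\epsilon))$. It is positive by eq. (9), because $R_n\le\epsilon$ implies $A_n$.

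Let $\Sigma_n$ be the covariance matrix of $\xi_1,\dots,\xi_n$. Szegő's theorem gives $n^{-1}\ln\det\Sigma_n\to\langle\ln f\rangle$. The set $\{R_n\le\epsilon\}$ has volume $(n+1)\epsilon^n$, so bounding the density by its maximum proves the left inequality in eq. (4).

For the right inequality, restrict to the cube $|S_k|\le\epsilon/2$ and apply Jensen's inequality to the uniform measure on it. By Cauchy–Schwarz,
$$\xi^T\Sigma_n^{-1}\xi\le\Big\langle\frac{4\sin^2(\lambda/2)}{f}\,\Big|\sum_{k=1}^nS_ke^{ik\lambda}\Big|^2\Big\rangle .$$
The last factor has mean $n\epsilon^2/12$ on the cube, and eq. (4) follows. Thus $\kappa(\epsilon)$ is finite. It is convex in $\epsilon$ by Prékopa's theorem, and hence continuous on $(0,\infty)$.

Fix $0<\delta<\kappa$, and choose $\alpha>0$ with $\kappa(\epsilon+2\alpha)>\kappa-\delta/2$. Use Lemma 2(i) with $\pi^2\gamma/(2\alpha^2)<\delta/4$. Write $R_L(\eta)$ and $R_L(\zeta)$ for the ranges of the partial sums of $\eta$ and $\zeta$. By Anderson's inequality, $P(R_L(\zeta)\le\alpha)$ is at least the probability that Brownian motion with variance $\gamma$ per day stays in $[-\alpha/2,\alpha/2]$ for $L$ days. That probability is at least $e^{-\pi^2\gamma L/(2\alpha^2)}$. Since $R_L\le R_L(\eta)+R_L(\zeta)$,
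$$P(R_L(\eta)\le\epsilon+\alpha)\le e^{\delta L/4}\,P(R_L\le\epsilon+2\alpha).$$
We can therefore fix a large $L$ for which the left side is at most $e^{-(\kappa-\delta)(L+m)}$.

Call the intervals $[j(L+m),\,j(L+m)+L]$, $j\ge0$, *blocks*. The increments of $\eta$ in different blocks are independent. By Anderson's inequality again, for any $k$ specified blocks,
$$P(S\text{ has range at most }\epsilon+\alpha\text{ on each of them})\le e^{-(\kappa-\delta)(L+m)k}.\tag{11}$$
There are at least $n/(L+m)-1$ blocks in $[0,n-1]$. As $\delta$ is arbitrary, eq. (11) shows that $\kappa$ is a true limit.

For the upper bound on $\nu$, let $M_k=\max_{0\le j\le k}S_j$. On $A_n$ we have $M_k-\epsilon\le S_k\le M_k$ for $k\le n$. So the range of $S$ on a block is at most $\epsilon$ plus the increase of $M$ across that block. If $T_x=n$, then $M_{n-1}\le x$. Hence at most $x/\alpha$ blocks in $[0,n-1]$ have range above $\epsilon+\alpha$, and these exceptional blocks can be chosen in at most $(n+1)^{x/\alpha}$ ways.

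For each choice, the constraints on the remaining blocks define a symmetric convex set. Lemma 1 with $Z=S_n$, together with eq. (11), gives
$$q_n(x)\le(n+1)^{x/\alpha}\exp\Big[-\frac{x^2}{2V(n)}-(\kappa-\delta)\big(n-(L+m)(1+x/\alpha)\big)\Big].$$

Put $n_1=\lfloor C_1x^z\rfloor$, with $C_1$ so large that eq. (9) gives $P(A_{n_1})\le e^{-(b+1)x^z}$. The choice of $C_1$ does not depend on $\delta$. Write $n=tx^z$. We have $2-2Hz=z$, and $x\ln x=o(x^z)$ because $z>1$. Hence, uniformly for $\ln x<n\le n_1$,
$$-\ln q_n(x)\ge x^z\big[(1-o(1))J(t)-C_1\delta\big],\qquad J(t)=\frac1{2s^2t^{2H}}+\kappa t.$$
The strictly convex function $J$ has its minimum $b$ at $t_*$. Letting $\delta\to0$ gives the upper bound, with a strictly faster rate when $t$ stays away from $t_*$.

For the lower bound, take $n=\lceil t_*x^z\rceil$ and $Z=\omega B_{n'}$ with $\omega>0$. Then
$$\psi(t)=\tfrac\omega2\big[t^{2H}+n'^{2H}-(n'-t)^{2H}\big]$$
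increases on $[0,n']$. By eq. (8), all $h_i\ge0$, and
$$\sum_{i=1}^nh_i=(1-\delta)s\,\ell^{-1}\sum_{j=0}^{\ell-1}[\psi(n+j)-\psi(j)]\sim(1-\delta)s\,\omega n^{2H}.$$
Choose $\omega$ so that this sum equals $x+2\epsilon$. Then $\operatorname{Var}Z\sim x^2/((1-\delta)^2s^2n^{2H})$.

Let $K=\{R_n\le\epsilon\}$. A sequence in $h+K$ is rally-free and has $S_n>x$. Lemma 1 therefore gives
$$-\ln p_n(x)\le\tfrac12\operatorname{Var}Z+(\kappa+o(1))n\le\big((1-\delta)^{-2}b+o(1)\big)x^z.$$
Let $\delta\to0$. ∎

*Proof of Theorem 1(b).* Take $n_1=\lfloor x\rfloor$ in eq. (10). Then eqs. (7) and (9) give $\nu(x)\le e^{-cx}$.

Conversely, let $n=\lfloor x\rfloor+1$ and $Z=\omega B_{n'}$. Now $\psi$ is linear on $[0,n']$, so we can choose $\omega$ to make all $h_i=2$, with $\operatorname{Var}Z=O(n)$. Lemma 1 and Šidák's inequality, applied to $K=\{|\xi_i|\le1,\ 1\le i\le n\}$, give $p_n(x)\ge e^{-Cx}$. ∎

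*Proof of Theorem 1(c).* Let $w_0$ be the probability density on $[0,1]$ proportional to $(t(1-t))^{1/2-H}$. Norros, Valkeila and Virtamo [15] showed that $Z_0=\int_0^1w_0\,dB$ satisfies
$$\operatorname{Cov}(Z_0,B_t)=\Lambda t\quad(0\le t\le1),\qquad\operatorname{Var}Z_0=\Lambda.\tag{12}$$

For the lower bound, take $n=\lceil(1+\delta)x/v_*\rceil$. Rescaling eq. (12) gives a $Z$ with $\psi(t)=\omega t$ on $[0,n']$ and $\operatorname{Var}Z=\omega^2n'^{2-2H}/\Lambda$. With $\omega=v_*/((1-\delta)s)$, eq. (8) gives $h_i=v_*$. Let
$$K=\{|\xi_i|\le v_*\text{ for }1\le i\le n,\ \ |S_n|<\delta x\}.$$
A sequence in $h+K$ has no up day and satisfies $S_n>x$. Since $V(n)=o(x^2)$, Šidák's inequality gives
$$-\ln P(K)\le Cne^{-v_*^2/(2\sigma^2)}+o(1)=O(x^{2-2H})=o(I(x)).$$
By Lemma 1, $-\ln p_n(x)\le\big((1+\delta)^{2-2H}(1-\delta)^{-2}+o(1)\big)I(x)$. Let $\delta\to0$.

For the upper bound we must exclude the possibility that a shorter and steeper decline is cheaper. This rests on the estimate
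$$\min w_0=\Big(\int_0^1(4t(1-t))^{1/2-H}dt\Big)^{-1}\ge\frac2\pi>1-H.$$
Let $w$ be obtained by averaging $w_0$ over finitely many equal cells. It is a step function and a probability density, and $w\ge1-H$. Put
$$\Lambda_w=\operatorname{Var}\int w\,dB=H(2H-1)\iint w(t)w(t')|t-t'|^{2H-2}\,dt\,dt'.$$
As the cells shrink, $w\to w_0$ in $L^2$. The kernel defines a bounded operator on $L^2[0,1]$, so $\Lambda_w\to\Lambda$.

Fix $w$ and $0<\theta<1$. Set $v=\theta v_*$, and use Lemma 2(i) with $\tau>\theta\sigma$. Choose $\beta$ with
$$0<3\beta<(2H-1)(1-\theta^2\sigma^2/\tau^2).$$
Then $\chi(v)\ge x^{1-2H+3\beta}$ for large $x$. Let $n_1=\lfloor2x/v\rfloor$. Uniformly for $n\le n_1$, the probabilities
$$P(A_n,\ U_n>x^{1-\beta})\le e^{-x^{2-2H+2\beta}},\qquad P\Big(\sum_{i=1}^n\eta_i>x^{1-\beta}\Big)\le e^{-cx^{1-2\beta}}$$
are negligible. The first bound follows from Lemma 3, and the second from $\operatorname{Var}\sum\eta_i\le Cn$.

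Put $u=nv/x$ and $W_n=\sum_{i=1}^nw(i/n)\zeta_i$. Since $\sum w(i/n)=n+O(1)$,
$$W_n\ge nv+(1-H)\sum_{i=1}^n(\zeta_i-v)_+-(\max w)\,U_n-O(v).$$
Outside the two negligible events, $A_n\cap\{S_n>x\}$ implies $\sum(\zeta_i-v)_+\ge(x-nv)_+-x^{1-\beta}$, and hence
$$W_n\ge x\,[u+(1-H)(1-u)_+]-O(x^{1-\beta}).$$
The bracket is at least $1-H$, so the error is uniformly of smaller order.

The variance of $W_n$ is at most that of $\sum w(i/n)\xi_i$. The latter sum is a fixed linear combination of partial sums, so by eq. (7) its variance is asymptotic to $s^2\Lambda_wn^{2H}$. The Gaussian tail bound now gives, uniformly for $\ln x<n\le n_1$ and up to a negligible term,
$$p_n(x)\le\exp\Big[-(1-o(1))\,\theta^{2H}\frac{\Lambda}{\Lambda_w}\,\Psi(u)^2I(x)\Big],\qquad\Psi(u)=\frac{u+(1-H)(1-u)_+}{u^H}.$$
For $u\ge1$ the condition $S_n>x$ was not needed, so the same bound holds for $P(A_{n_1})$, with $u\to2$.

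On $(0,1]$ the function $\Psi(u)=Hu^{1-H}+(1-H)u^{-H}$ strictly decreases to $1$. On $[1,2]$ it equals $u^{1-H}$ and strictly increases. Letting $\theta\to1$ and $\Lambda_w\to\Lambda$ gives the upper bound, with a strictly faster rate when $nv_*/x$ stays away from $1$. ∎

*Proof of Theorem 2.* Let $Y_N(x)$ count the drawdowns larger than $x$ that start on days $1,\dots,N$. This count increases with $N$. We work along $N=2^j$, where probabilities of order $N^{-c}$ are summable, and apply the Borel–Cantelli lemma. Fix $0<\delta<1-\mu$.

If $I(x)=(1-\mu+\delta)\ln N$, Markov's inequality and Theorem 1 give
$$P\big(Y_N(x)\ge(N/2)^\mu\big)\le2N^{1-\mu}\nu(x)=N^{-\delta+o(1)}.$$
This proves the upper bound in eq. (6).

Now let $I(x)=(1-\mu-\delta)\ln N$, so that $x$ grows only as a power of $\ln N$. By the lower bounds above, there is an $n\le x^2$ with $p:=p_n(x)\ge N^{\mu+\delta-1-o(1)}$. Let $G_t$ be the event $A_n\cap\{S_n>x\}$ shifted by $t$ days. Let $X$ count the $t\in(N/2,N-n]$ for which $G_t$ occurs. Then $EX\ge N^{\mu+\delta-o(1)}$.

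Some power of $f$ greater than one is integrable. The Hausdorff–Young inequality therefore gives $\sum|r(k)|^Q<\infty$ for some finite $Q$. Put $\gamma=\delta/(2Q)$, and call a lag *bad* if it lies within $n$ of some $k$ with $|r(k)|>N^{-\gamma}$. There are at most $N^{\delta/2+o(1)}$ bad lags.

Since $f\ge c\sin^2(\lambda/2)$, the smallest eigenvalue of $\Sigma_n$ is at least $cn^{-2}$. At any lag that is not bad, the cross-covariance matrix of two windows of $n$ losses has norm at most $nN^{-\gamma}$. Their joint covariance matrix is then at most $(1+\rho)\operatorname{diag}(\Sigma_n,\Sigma_n)$, with $\rho=Cn^3N^{-\gamma}$.

Under this matrix inequality, Theorem 1(i) of [16] bounds the joint probability of two events, one for each window, by the product of their probabilities raised to the power $1/(1+\rho)$. Hence
$$P(G_t\cap G_{t'})\le p^{2-2\rho}\le p^2\big(1+N^{-\gamma+o(1)}\big).$$
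At bad lags we use the bound $p$. It follows that
$$\frac{\operatorname{Var}X}{(EX)^2}\le N^{-\gamma+o(1)}+N^{-\delta/2+o(1)},$$
so eventually $X\ge EX/2$, almost surely.

As in Lemma 4, each $G_t$ produces a drawdown larger than $x$ that meets $[t,t+n]$. Outside an event of probability $(N+1)e^{-x^2}=O(N^{-1})$, no rally-free stretch of length $L_x$ starts in $[0,N]$. Each of these drawdowns then starts in $[1,N]$ and accounts for at most $L_x+n+1$ values of $t$. Thus $Y_N(x)\ge N^{\mu+\delta-o(1)}>(2N)^\mu+1$, which proves the lower bound in eq. (6).

Finally, $D_{\lceil N^\mu\rceil}\le D_k\le D_1$ for fixed $k$, $\mu>0$ and large $N$, and $I$ is regularly varying with positive index. Letting $\mu\to0$ gives $D_1/D_k\to1$. ∎

These results bear on the argument of [1] in three ways. First, two-point correlations alone produce every tail exponent $z$ in $(0,2)$, so a departure of $z$ from $1$ requires no higher-order mechanism. Read as a tail exponent, the JGB value $1.09$ corresponds to mild antipersistence, $H\approx0.42$. The values $0.8$–$0.9$ found for stock indices [3] correspond to $H\approx0.55$–$0.6$, if the logarithm is ignored.

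Second, in this model $z>1$ and slow large declines have the same cause. By Theorem 1(a), the mean daily loss on the way to depth $x$ is of order $x^{1-z}$, which tends to zero.

Third, a departure from a fitted curve need not signal a separate class of events. By Theorem 2 the whole upper part of the rank plot follows one law. Yet for $H>1/2$, any fixed curve of the form (1) with $z\ge1$ and $a$ proportional to $N$ predicts a vanishing number of events beyond $D_{\lceil N^\mu\rceil}$, for every $\mu<1$. Moreover, $H$ can be changed by altering $f$ only near $\lambda=0$, while all covariances move by an arbitrarily small amount. For the 1995 event itself, the parameters reported in [1] already predict $237\exp(-46.6\times0.095^{1.09})\approx6.6$ drawdowns larger than $9.5\%$.

Our theorems are logarithmic asymptotics for centred Gaussian returns, and at $H=1/2$ they give the exponent but not the constant. We have not reanalysed the JGB data, and we do not address the log-periodic forecast. The results give eq. (1) a derivation as a tail law, exact in form for $H<1/2$ and logarithmically corrected for $H>1/2$. They also show that a claim of outliers based on eq. (1) must control for the low-frequency correlations of the returns.
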